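\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[text={425pt,665pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}
\definecolor{upper}{RGB}{27,91,139}
\definecolor{lower}{RGB}{164,80,44}

\begin{document}
\title[Explicit pathological viscosity solutions]
{Explicit pathological viscosity solutions of Weierstrass type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
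We give a short proof of the theorem of Tran and Yu that, for a suitable smooth
Hamiltonian $H:\R^4\to[1,2]$, one continuous function is a viscosity solution of all the
equations $H(Du)=c$, $1\le c\le2$, in the unit ball. Our solution comes from an explicit
series along the orbits of a single piecewise affine map of a rectangle, and the only
estimate needed is a geometric sum. The solution can be taken H\"older continuous with any
exponent less than one.
\end{abstract}
\maketitle

\section{Introduction}

Let $B^d_1$ denote the open unit ball of $\R^d$.
The purpose of this paper is to give a simple proof of the following theorem of Tran and Yu
\cite[Theorem~1.1]{TY26}.

\begin{thm}\label{thm:main}
One can find a Hamiltonian $H\in C^\infty(\R^4;[1,2])$ and a function
$u\in C(\overline{B^4_1})$, differentiable at no point of $B^4_1$, for which
\begin{equation}\label{eq:main}
H(Du)=c\qquad\text{in }B^4_1
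\end{equation}
holds in the viscosity sense for all $c\in[1,2]$ simultaneously.
\end{thm}

The theorem answers a question about viscosity solutions \cite{CL83,CEL84} recorded in
\cite[Remark~2.5]{CIL92}: if $H$, $u$, and $f$ are continuous and $H(Du)=f$ in the
viscosity sense, is $f$ determined by $H$ and $u$? By Rademacher's theorem, it is when $u$
is locally Lipschitz. The answer is also positive in one dimension, and when $H$ is convex,
uniformly continuous, or weakly coercive; see \cite{Evans84,Frankowska86,NS96} and the
account in \cite{TY26}.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{TY26}.
Most of it is devoted to a function of two variables, which is built by repeatedly cutting
polygons into strips and adding cut-off waves with square-root cusps. Each polygon needs its
own frame, cutoff, and frequency. A lower bound, a cone condition, and a boundary blow-up
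condition on the gradient are carried through the induction. The semidifferentials of the
limit are then computed, and their graphs are shown to be closed.

We replace this construction with one formula. Take $N=18$, and let
\[
w(t)=\dist(t,4\Z)-1,\qquad \kappa(t)=\max\{1-N,\min\{t,N-1\}\}.
\]
For $x\in[-N,N]\times[-1,1]$, put $(a,b)=(w(Nx_1),Nx_2)$ and
\[
T(x)=\bigl(a+\kappa(a+b),\,b-\kappa(a+b)\bigr),\qquad
F(x)=\sum_{j=0}^\infty2^{-j}\,(T^jx)_2,
\]
where $(T^jx)_2$ is the second coordinate of the $j$-th iterate. We show that
$u(x,y)=F(x)+x\cdot y$ has the properties stated in Theorem~\ref{thm:main}.

The function $F$ also gives the planar, non-autonomous result \cite[Theorem~1.2]{TY26}.

\begin{thm}\label{thm:main2}
One can find $K\in C^\infty(\R^2\times\R^2;[1,2])$ and $F\in C(\overline{B^2_1})$ for which
\[
K(x,DF)=c\qquad\text{in }B^2_1
\]
holds in the viscosity sense for all $c\in[1,2]$ simultaneously.
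\end{thm}

In both theorems, the solution can be chosen of class $C^{0,\alpha}$ for any prescribed
$\alpha\in(0,1)$; see Remark~\ref{rem:holder}.

\subsection{Settings}
Let $v$ be continuous near $x\in\R^d$. The superdifferential $D^+v(x)$ consists of the
vectors $p\in\R^d$ with
\[
v(x')\le v(x)+p\cdot(x'-x)+o(|x'-x|)\qquad\text{as }x'\to x,
\]
and the subdifferential $D^-v(x)$ is defined by the reverse inequality. In particular,
\begin{equation}\label{eq:slope}
|p|\ge\limsup_{x'\to x}\frac{v(x')-v(x)}{|x'-x|}\qquad\text{for }p\in D^+v(x).
\end{equation}
A continuous function $v$ is a viscosity solution of $K(x,Dv)=c$ in an open set if, at each
point $x$ of that set, $K(x,\cdot)\le c$ on $D^+v(x)$ and $K(x,\cdot)\ge c$ on $D^-v(x)$
(see \cite{CEL84}). Equation \eqref{eq:main} is the case without $x$-dependence.

\subsection{Ideas of the proof}
We keep two ideas from \cite{TY26}. One is the passage from $F(x)$ to $F(x)+x\cdot y$, which
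makes the position $x$ part of the gradient. The other is to confine test functions to a
growing network of ridges and valleys, with large gradients on the parts that appear late.

What is new is the way the network is produced. The map $T$ is expanding, and it sends the
top side and the bottom side of the rectangle into themselves. Let $E_n^+$ and $E_n^-$ be the
preimages of these two sides under $T^n$. These sets are automatically closed and disjoint.
On $E_n^+$, all terms of index $j\ge n$ in the series for $F$ are as large as possible, so
moving to a point of $E_n^+$ cannot decrease the tail of the series. We make such moves by
pushing an iterate of $x$ upward and pulling the result back along the orbit. This shows that
$F$ has a large upward slope at every point outside $E_n^+$. In the same way, it has a large
downward slope at every point outside $E_n^-$. No semidifferential has to be computed.

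Weighted sums along the orbits of an expanding map are a well-known generalization of the
functions of Weierstrass and Takagi; see, e.g., \cite{LS15,Otani15}. Our contribution is the
choice of $T$ and the one-sided estimate that this choice allows.

\subsection*{Organization of the paper}
Section~\ref{sec:lift} reduces Theorem~\ref{thm:main} to a gradient bound in the plane.
In Section~\ref{sec:F}, we study the map $T$, prove this bound for $F$, and deduce both
theorems.

\section{From planar gradient bounds to an autonomous Hamiltonian}\label{sec:lift}

The next lemma adapts the lifting argument of \cite[Lemma~2.1]{TY26}. It asks only for a
lower bound on the semidifferentials, and not for closedness of their graphs.

\begin{lem}\label{lem:lift}
Let $F\in C(\overline{B^2_1})$. Assume that, for each integer $n\ge0$, there are two disjoint
closed sets $E_n^+,E_n^-\subset\R^2$ such that, for both choices of sign,
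\begin{equation}\label{eq:bound}
|p|\ge n\qquad\text{whenever }x\in B^2_1\setminus E_n^\pm\text{ and }p\in D^\pm F(x).
\end{equation}
Then Theorem~\ref{thm:main} holds with $u(x,y)=F(x)+x\cdot y$, where $x,y\in\R^2$.
\end{lem}

\begin{proof}
Consider the closed sets
\begin{equation}\label{eq:A}
\cA^\pm=\bigcap_{n\ge0}\bigl\{(q,x)\in\R^2\times\R^2:\ x\in E_n^\pm\ \text{ or }\ |q|\ge n-1\bigr\}.
\end{equation}
They are disjoint, since a common point $(q,x)$ would satisfy $x\in E_n^+\cap E_n^-$ for
$n>|q|+1$. A smooth partition of unity subordinate to their complements therefore gives
$H\in C^\infty(\R^4;[1,2])$ equal to $1$ on $\cA^+$ and to $2$ on $\cA^-$.

Let $(x,y)\in B^4_1$ and $(q,r)\in D^\pm u(x,y)$. For fixed $x$, the function $u$ is affine
in $y$ with gradient $x$, so $r=x$. Fixing $y$ instead, we get $q-y\in D^\pm F(x)$. Since
$|y|<1$, \eqref{eq:bound} yields $|q|\ge n-1$ whenever $x\notin E_n^\pm$. Hence
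\[
D^\pm u(x,y)\subset\cA^\pm.
\]
Thus, for every $c\in[1,2]$, we have $H=1\le c$ on $D^+u(x,y)$ and $H=2\ge c$ on
$D^-u(x,y)$, which is \eqref{eq:main}. A gradient of $u$ at $(x,y)$ would belong to both
$\cA^+$ and $\cA^-$, so $u$ is not differentiable there.
\end{proof}

\section{Construction of the planar series}\label{sec:F}

Fix an even integer $N\ge10$, and set
\[
\theta=\frac3N,\qquad Q=[-N,N]\times[-1,1].
\]
The value $N=18$ gives the example in the introduction. Other values are needed only in
Remark~\ref{rem:holder}.

\subsection{The expanding map}
Let $w(t)=\dist(t,4\Z)-1$, and let $\kappa(t)$ be the point of $[1-N,N-1]$ nearest to $t$.
Define the continuous maps $\Phi=(\Phi_1,\Phi_2)$ on $\R^2$ and $T=(T_1,T_2)$ on $Q$ by
\begin{equation}\label{eq:T}
\Phi(a,b)=(a,b)+\kappa(a+b)\,(1,-1),\qquad T(x)=\Phi\bigl(w(Nx_1),Nx_2\bigr).
\end{equation}
See Figure~\ref{fig:T}. The next lemma lists the properties of $T$ that we need.

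\begin{lem}\label{lem:map}
The map $T$ sends $Q$ into $Q$, and the following hold.
\begin{enumerate}
\item[(a)] For each $x_1$, the function $x_2\mapsto T_2(x_1,x_2)$ is nondecreasing, and
$T_2(x_1,\pm1)=\pm1$.
\item[(b)] For all $x,z\in Q$, there is $x'\in Q$ with $T(x')=z$ and
$|x'-x|\le\theta\,|z-T(x)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P=[-1,1]\times[-N,N]$. Since $\kappa$ is $1$-Lipschitz, $\Phi_2(a,b)=b-\kappa(a+b)$ is
nondecreasing in $b$. For $|a|\le1$, we have $\Phi_2(a,\pm N)=\pm1$ and $|\Phi_1(a,b)|\le N$.
Hence $\Phi(P)\subset Q$. As $|w|\le1$, we obtain $T(Q)\subset Q$ and (a).

Because $\Phi$ preserves the sum $a+b$, it is invertible, with
\[
\Phi^{-1}(a,b)=(a,b)-\kappa(a+b)\,(1,-1).
\]
Both $\Phi$ and $\Phi^{-1}$ have Lipschitz constant at most $1+\sqrt2\cdot\sqrt2=3$.
Interchanging the two coordinates turns $\Phi$ into $\Phi^{-1}$ and swaps $P$ with $Q$, so
$\Phi^{-1}(Q)\subset P$. Therefore $\Phi(P)=Q$.

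Since $N$ is even, $Q$ is a union of columns $[2k/N,(2k+2)/N]\times[-1,1]$ with $k\in\Z$.
The map $x\mapsto(w(Nx_1),Nx_2)$ is a similarity of ratio $N$ from each column onto $P$.
Thus $T$ maps each column bijectively onto $Q$, with a $\theta$-Lipschitz inverse. To get
(b), let $x'$ be the preimage of $z$ in a column containing $x$.
\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}[>=Latex,scale=.55,font=\small]
  \begin{scope}
    \fill[gray!25] (0,-1) rectangle (.5,1);
    \draw[gray] (-4,-1) rectangle (4,1);
    \draw[upper,very thick] (-4,1)--(4,1);
    \draw[lower,very thick,densely dashed] (-4,-1)--(4,-1);
    \foreach \k in {-4,...,4}{\draw[upper,thick] (\k,1)--(\k,-.5);}
    \foreach \k in {-4,...,3}{\draw[lower,thick,densely dashed] ({\k+.5},-1)--({\k+.5},.5);}
    \node at (0,-1.8) {$Q$};
  \end{scope}
  \draw[->] (4.5,0)--(6,0);
  \begin{scope}[shift={(7.5,0)}]
    \filldraw[fill=gray!25,draw=gray] (-1,-4) rectangle (1,4);
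    \draw[upper,very thick] (-1,-2)--(-1,4)--(1,4);
    \draw[lower,very thick,densely dashed] (-1,-4)--(1,-4)--(1,2);
    \node at (0,0) {$P$};
  \end{scope}
  \draw[->] (9,0)--(10.5,0) node[midway,above] {$\Phi$};
  \begin{scope}[shift={(15,0)}]
    \filldraw[fill=gray!25,draw=gray] (-4,-1) rectangle (4,1);
    \draw[upper,very thick] (-4,1)--(4,1);
    \draw[lower,very thick,densely dashed] (-4,-1)--(4,-1);
    \node at (0,0) {$Q$};
  \end{scope}
\end{tikzpicture}
\caption{The map $T$ on one column, drawn with $N=4$ for legibility. On the left, the
preimages of the top side (solid) and of the bottom side (dashed) form two interlaced combs.}
\label{fig:T}
\end{figure}

\subsection{The planar series}
For $x\in Q$ and $j\ge0$, let $h_j(x)\in[-1,1]$ be the second coordinate of the iterate
$T^jx$. Set
\begin{equation}\label{eq:F}
F=\sum_{j=0}^\infty(3\theta)^jh_j,\qquad E_n^\pm=\{x\in Q:h_n(x)=\pm1\}.
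\end{equation}
Since $3\theta<1$, the series converges uniformly, and $F\in C(Q)$. For each $n$, the sets
$E_n^+$ and $E_n^-$ are closed and disjoint. Note also that $B_1^2$ lies in the interior
of $Q$.

\begin{prop}\label{prop:planar}
The function $F$ and the sets $E_n^\pm$ satisfy \eqref{eq:bound} for every $n\ge0$.
\end{prop}

\begin{proof}
We use only Lemma~\ref{lem:map}, which also holds for the map $x\mapsto-T(-x)$. Passing to
that map replaces $h_j(x)$ by $-h_j(-x)$ and $F(x)$ by $-F(-x)$, and so exchanges the two
signs in \eqref{eq:bound}. We may thus treat the sign $+$ alone. Fix $x\in B_1^2$ with
$h_n(x)<1$. In view of \eqref{eq:slope}, it suffices to find points $x'\ne x$ arbitrarily
close to $x$ with
\begin{equation}\label{eq:goal}
F(x')-F(x)\ge n|x'-x|.
\end{equation}
Observe first that, by Lemma~\ref{lem:map}(a), an orbit that reaches the top side stays
there:
\begin{equation}\label{eq:nested}
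E_0^+\subset E_1^+\subset E_2^+\subset\cdots.
\end{equation}

\medskip

\noindent{\bf Step 1 (Pulling back an upward move).}
Let $m\ge n$ and $0<\delta\le1-h_m(x)$, so that $z_m=T^mx+(0,\delta)$ lies in $Q$. For
$j=m-1,\dots,0$, apply Lemma~\ref{lem:map}(b) to $T^jx$ and $z_{j+1}$ to get a preimage
$z_j$ of $z_{j+1}$. The point $x'=z_0$ satisfies
\begin{equation}\label{eq:pullback}
T^mx'=T^mx+(0,\delta),\qquad |T^jx'-T^jx|\le\theta^{m-j}\delta\quad\text{for }0\le j\le m.
\end{equation}
In particular, $0<|x'-x|\le\theta^m\delta$. Suppose that, in addition,
\begin{equation}\label{eq:top}
h_{m+1}(x')=1.
\end{equation}
Then $h_j(x')=1\ge h_j(x)$ for all $j>m$, by \eqref{eq:nested}. Discarding these terms and
using \eqref{eq:pullback} for the others, we find
\[
F(x')-F(x)\ge(3\theta)^m\delta-\sum_{j=0}^{m-1}(3\theta)^j\theta^{m-j}\delta
=\frac{3^m+1}{2}\,\theta^m\delta\ge n|x'-x|,
\]
which is \eqref{eq:goal}.

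\medskip

\noindent{\bf Step 2 (Choice of $m$ and $\delta$).}
It remains to arrange \eqref{eq:top} with $\theta^m\delta$ arbitrarily small.

If $h_m(x)<1$ for all $m\ge n$, take $\delta=1-h_m(x)$. Then $h_m(x')=1$, so \eqref{eq:top}
follows from \eqref{eq:nested}. Moreover, $\theta^m\delta\le2\theta^m\to0$ as $m\to\infty$.

Otherwise, since $h_n(x)<1$, there is $m\ge n$ with $h_m(x)<1=h_{m+1}(x)$. Fix this $m$.
For every $\delta\in(0,1-h_m(x)]$, the monotonicity in Lemma~\ref{lem:map}(a) gives
\[
1\ge h_{m+1}(x')=T_2\bigl(T^mx+(0,\delta)\bigr)\ge T_2(T^mx)=1.
\]
So \eqref{eq:top} holds again, and we let $\delta\to0$.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:planar}, Lemma~\ref{lem:lift} applies to the restriction of $F$ to
$\overline{B^2_1}\subset Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
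Keep the same $F$ and $H$, and put $K(x,p)=H(p,x)$. If $x\in B^2_1$ and $p\in D^\pm F(x)$,
then $(p,x)\in\cA^\pm$ by \eqref{eq:bound} and \eqref{eq:A}. Hence $K(x,\cdot)=1\le c$ on
$D^+F(x)$ and $K(x,\cdot)=2\ge c$ on $D^-F(x)$, for every $c\in[1,2]$.
\end{proof}

\begin{rem}\label{rem:holder}
Let $\alpha\in(0,1)$. Since $T$ is $3N$-Lipschitz, for $x,x'\in Q$ we have
\[
|h_j(x)-h_j(x')|\le\min\{2,(3N)^j|x-x'|\}\le2(3N)^{\alpha j}|x-x'|^\alpha.
\]
Summing with the weights $(3\theta)^j=(9/N)^j$, we see that $F$ and $u$ are of class
$C^{0,\alpha}$ as soon as $9(3N)^\alpha<N$, which holds for all large $N$. The exponent
$\alpha=1$ is excluded by Rademacher's theorem.
\end{rem}

\begin{rem}
The construction in \cite{TY26} identifies the semidifferentials of its planar function
exactly. Ours gives only the bound \eqref{eq:bound}, which is all that the two theorems
require. Since we use the same lifting, we do not settle the question, raised in
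\cite{TY26}, of whether an autonomous example exists in dimension two or three.
\end{rem}

\section*{Use of AI Tools}

The construction in Section~\ref{sec:F} and the text of this paper were produced by Claude,
an AI model, working from \cite{TY26}.

\end{document}
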